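\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathfrak D}
\newcommand{\g}{\mathfrak g}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\reg}{{\operatorname{reg}}}
\newcommand{\sst}{{\operatorname{ss}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Scattering diagrams, theta functions and hereditary categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

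\begin{abstract}
We show that the cluster scattering diagram of an arbitrary 2-acyclic quiver is the stability scattering diagram of a hereditary abelian category. This category is obtained from the representations of the quiver by discarding simple objects instead of imposing relations. We classify the scattering diagrams which arise in this way. They include the numerical Donaldson--Thomas scattering diagrams of all quivers with potential. For each of them, we express every theta function as a generating function for Euler numbers of smooth moduli spaces of framed representations.
\end{abstract}

\maketitle

\section{Introduction}

A quiver $Q$ without loops or oriented 2-cycles has a cluster scattering diagram, from which Gross, Hacking, Keel and Kontsevich \cite{ghkk} constructed the theta functions of the associated cluster algebra. Bridgeland \cite{br} attached a second scattering diagram to any potential on $Q$, by counting semistable modules over the Jacobi algebra, and proved that the two agree when $Q$ is acyclic. He left two problems open \cite[Sections 1.6--7]{br}. One is to find the quivers whose cluster scattering diagram comes from a potential in this way. The other is to describe the theta function $\vartheta^m$ by moduli spaces when $m$ lies outside the positive cone.

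On the first problem, Qin \cite{qin} and Mou \cite{mou} proved that the diagrams agree for non-degenerate potentials on quivers with a green-to-red sequence. Chen, Mandel and Qin \cite{cmq} treated once-punctured closed surfaces with their standard potentials, and found that the diagrams differ for the torus. On the second, Cheung \cite{cheung} and Cheung and Mandel \cite{cm} related broken lines to quiver Grassmannians and Hall algebras. Davison and Mandel \cite{dma} used quiver moduli to prove positivity of quantum theta functions, while leaving open their categorification.

In this paper we solve both problems for all quivers, after changing the class of categories which is allowed. Imposing the relations of a potential cuts out a closed substack of the stack of representations of $Q$. We pass instead to an open substack, by forbidding certain simple representations to occur as composition factors. The category remains hereditary and the moduli spaces of stable objects remain smooth.

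The limits of this approach should be stated at once. We do not decide which cluster scattering diagrams come from a potential, so the first problem remains open in its original form. Our categories depend on choices, although the Euler numbers we extract from them do not. The results concern Euler numbers only, and their motivic analogues are false.

We rely on the Hall algebra constructions of \cite{br}, on the smooth models of Engel and Reineke \cite{er}, and above all on Reineke's functional equations \cite{r1,r2}, whose proof we adapt in Section \ref{func}. The description of a scattering diagram by its attractor invariants is due to Kontsevich and Soibelman \cite{ks}; see also \cite{mp}. Serre subcategories were used in Donaldson--Thomas theory by Davison and Meinhardt \cite{dme}. The new observation is that attractor invariants can be non-trivial only in dimension vectors carrying simple representations, and that there they can be prescribed by removing some of these.

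\subsection{Removing simple representations}

Let $Q$ be a 2-acyclic quiver, that is, a finite quiver without loops or oriented 2-cycles. Put $N=\Z^{V(Q)}$, with basis $(e_i)$, and $M=\Hom_\Z(N,\Z)$. Let $N^+\subset N$ be the set of nonzero dimension vectors, and $N^\oplus=N^+\cup\{0\}$. The Euler form and its skew-symmetrization are
\[\chi(d,d')=\sum_{i} d_id'_i-\sum_{i\to j}d_id'_j,\qquad \la d,d'\ra=\chi(d,d')-\chi(d',d).\]
We write $e(X)$ for the Euler number of a complex variety, or of a constructible set.

Let $S(d)$ be the affine variety parameterizing semisimple complex representations of $Q$ of dimension vector $d$. Let $\Sigma\subset N^+$ be the set of dimension vectors of simple representations other than the vertex simples $S_i$. We call $d\in\Sigma$ \emph{cyclic} if the full subquiver on its support is an oriented cycle. All nonzero entries of $d$ are then equal to $1$.

\begin{defn}
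A \emph{deletion} is a collection $Y=(Y_d)_{d\in\Sigma}$ of Zariski closed subsets $Y_d\subset S(d)$, each consisting of simple representations. We denote by $\A_Y\subset\rep(Q)$ the full subcategory of finite-dimensional representations with no composition factor in any $Y_d$.
\end{defn}

The category $\A_Y$ is a Serre subcategory of $\rep(Q)$, and so is hereditary. It contains all nilpotent representations. In Section \ref{serre} we check that its objects form an open substack, and that the construction of \cite{br} assigns to it a consistent scattering diagram $\DD_Y$ in $M_\R$. We call this the stability scattering diagram of $\A_Y$.

\begin{thm}\label{main}
For every 2-acyclic quiver $Q$ there is a deletion $Y$ such that $\DD_Y$ is equivalent to the cluster scattering diagram of $Q$.
\end{thm}

If $Q$ is acyclic then $\Sigma$ is empty and this is \cite[Theorem 1.5]{br}.

\subsection{Classification}

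A consistent scattering diagram is determined up to equivalence by its attractor invariants $\Omega(d)$, for $d\in N^+$, which record its incoming walls (see Section \ref{attr}). The cluster scattering diagram is the one with $\Omega(e_i)=1$ for all $i$, and $\Omega(d)=0$ for all other $d$.

\begin{thm}\label{class}
A consistent scattering diagram is equivalent to $\DD_Y$ for some deletion $Y$ if and only if its attractor invariants satisfy
\begin{itemize}
\item[(a)] $\Omega(e_i)=1$ for every vertex $i$;
\item[(b)] $\Omega(d)\in\Z$ for $d\in\Sigma$, with $\Omega(d)\leq 1$ if $d$ is cyclic;
\item[(c)] $\Omega(d)=0$ for all other $d\in N^+$.
\end{itemize}
\end{thm}

Theorem \ref{main} is a special case. Another comes from the numerical Donaldson--Thomas invariants of a quiver with potential. By these we mean the usual invariants defined with vanishing cycles, not the unweighted Joyce invariants of Jacobi algebras considered in \cite{br}.

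\begin{cor}\label{dt}
For every finite potential $W$ on $Q$, the Donaldson--Thomas scattering diagram of $(Q,W)$ is equivalent to $\DD_Y$ for some deletion $Y$.
\end{cor}

The choice of $Y$ matters only through the integers $\nu(d)=e(Y_d)$. Write $z_i\mapsto z_i\cdot F_i(x)$ for the automorphism obtained by crossing $\DD_Y$ from the positive to the negative cone. For the cluster scattering diagram, the series $F_i$ describe the Donaldson--Thomas transformation of $Q$.

\begin{thm}\label{eqn}
The series $F_i$ are the unique solution with constant terms $1$ of
\[F_i=x_i\prod_{i\to j}F_j+\prod_{d\in\Sigma}\Big(1-x^d\prod_j F_j^{-\chi(d,e_j)}\Big)^{d_i\,\nu(d)}.\]
Two deletions give equivalent scattering diagrams precisely if they have the same Euler numbers $\nu(d)$.
\end{thm}

\subsection{Theta functions}

Take any $m\in M$ and put $m_i=m(e_i)$. Let $Q^m$ be the quiver obtained from $Q$ by adjoining a vertex $\star$, with $m_i$ arrows $\star\to i$ if $m_i\geq0$, and $-m_i$ arrows $i\to\star$ otherwise. Given $d\in N^\oplus$ and $\theta\in M_\R$, put $d^\star=(d,1)$ and $\theta^\star=(\theta,-\theta(d))$. For a deletion $Y^\star$ of $Q^m$, let
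\[F_{Y^\star}(d,m,\theta)\]
be the moduli space of $\theta^\star$-stable objects of $\A_{Y^\star}$ of dimension vector $d^\star$. It is a smooth quasi-projective variety.

\begin{thm}\label{theta}
Let $Y$ be a deletion of $Q$ and let $m\in M$. Then $Y$ extends to a deletion $Y^\star$ of $Q^m$ such that, at every general point $\theta\in M_\R$, the theta function of $\DD_Y$ is
\[\vartheta^m(\theta)=z^m\cdot\sum_{d\in N^\oplus}e\big(F_{Y^\star}(d,m,\theta)\big)\cdot x^d.\]
\end{thm}

A single category $\A_{Y^\star}$ thus computes $\vartheta^m$ at all base points. By Theorem \ref{main} this applies to the theta functions of every skew-symmetric cluster algebra with principal coefficients. For $Q$ acyclic and $m$ in the positive cone there is nothing to delete, and we recover the acyclic case of \cite[Theorem 1.4]{br}.

\subsection{Examples}

Let $Q$ be an oriented cycle of length $r\geq3$. Then $\Sigma$ has the single element $(1,\dots,1)$. To get the cluster scattering diagram we delete one point, for instance the simple representation on which the cycle acts as the identity. Then $\A_Y$ is the category of finite-dimensional modules over the localization $\C Q[(1-c)^{-1}]$, where $c$ is the sum of the $r$ rotations of the cycle. The equations of Theorem \ref{eqn} read
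\[F_i=x_iF_{i+1}+1-x_1\cdots x_r,\]
with solution $F_i=1+x_i+x_ix_{i+1}+\dots+x_i\cdots x_{i+r-2}$. These are the $F$-polynomials counting quotients of the indecomposable projectives over the usual Jacobi algebra.

Next let $Q$ be the Kronecker quiver $1\rightrightarrows 2$, and take $m=(2,-2)$. Then $Q^m$ is the Markov quiver. For a general weight, its stable representations of dimension vector $(1,1,1)$ form a vector bundle over $\mathbb P^1\times\mathbb P^1$, which has Euler number $4$. In this dimension vector we can take $Y^\star$ to consist of any four simple representations. Theorem \ref{theta} then shows that $x_1x_2$ does not appear in $z^{-m}\vartheta^m$. This is the familiar difference between the theta function and the generic cluster character $z^m(1+x_1+x_1x_2)^2$.

\section{Attractor invariants}\label{attr}

This section fixes notation, which follows \cite{br}, and recalls how a scattering diagram is determined by its incoming walls. The material is known \cite{ks,ghkk,mp}.

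\subsection{}
Write $\delta(n)=\sum_i n_i$. Let $\g=\C[N^+]$, with Lie bracket
\[\{x^{n},x^{n'}\}=\la n,n'\ra\cdot x^{n+n'}.\]
Let $\hat\g$ be its completion with respect to the degree $\delta$, and $\hat G=\exp\hat\g$ the corresponding pro-unipotent group. We do not assume that $\la-,-\ra$ is non-degenerate.

Setting $\{x^n,z^m\}=m(n)\, x^nz^m$ extends the adjoint action of $\hat G$ to an action by algebra automorphisms on $\C[[N^\oplus]]\otimes\C[M]$. We put $x_i=x^{e_i}$ and $z_i=z^{e_i^*}$. An element of $\hat G$ which fixes every $z_i$ is trivial, as one sees by looking at its terms of lowest degree.

\subsection{}
For $\theta\in M_\R$ let $\g_+(\theta)$, $\g_0(\theta)$ and $\g_-(\theta)$ be the subalgebras spanned by the $x^n$ with $\theta(n)$ positive, zero and negative respectively. Each $g\in\hat G$ has a unique factorization
\[g=\Pi_+^\theta(g)\cdot\Pi_0^\theta(g)\cdot\Pi_-^\theta(g)\]
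with factors in the corresponding subgroups. By \cite[Section 3]{br}, equivalence classes of consistent scattering diagrams correspond bijectively to elements $g\in\hat G$. The wall-crossing automorphism at a general point $\theta$ of a wall is $\Pi_0^\theta(g)$, and the path-ordered product between two general points of $M_\R$ is
\begin{equation}\label{path}
\Phi(\theta_1,\theta_2)=\Pi_+^{\theta_2}(g)^{-1}\cdot\Pi_+^{\theta_1}(g)=\Pi_-^{\theta_2}(g)\cdot\Pi_-^{\theta_1}(g)^{-1}.
\end{equation}
For any $\theta$ with $\theta(d)=0$, we write $J(d,\theta)$ for the coefficient of $x^d$ in $\log\Pi_0^\theta(g)$.

\subsection{}
For $d\in N$ put $\theta_d=\la-,d\ra\in M$. For $d\in N^+$ put $a(d)=J(d,\theta_d)$.

\begin{defn}
A weight $\theta\in d^\perp$ is \emph{adapted} to $d\in N^+$ if for all $n\in N^+$ with $\delta(n)\leq\delta(d)$
\begin{itemize}
\item[(i)] $\theta(n)=0$ only if $n$ is proportional to $d$;
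\item[(ii)] if $\theta_d(n)\neq0$ then $\theta(n)$ has the same sign as $\theta_d(n)$.
\end{itemize}
\end{defn}

A general point of $d^\perp$ close to $\theta_d$ is adapted to $d$. A weight adapted to $d$ is also adapted to all smaller vectors proportional to $d$.

\begin{lemma}\label{ad}
\begin{itemize}
\item[(a)] If $\theta$ is adapted to $d$ then $J(d,\theta)=a(d)$.
\item[(b)] The assignment $g\mapsto a$ is a bijection from $\hat G$ to the set of functions $N^+\to\C$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), work modulo terms of degree $>\delta(d)$. Put $h=\Pi_0^{\theta_d}(g)$, and factorize $h=h_+h_0h_-$ with respect to $\theta$ inside $\exp\g_0(\theta_d)$. Since $\g_\pm(\theta_d)\subset\g_\pm(\theta)$, we have $\Pi_0^\theta(g)=h_0$.

Let $p$ be the projection of $\g_0(\theta_d)$ onto the span of the $x^n$ with $n$ proportional to $d$. If $\theta_d(n_1)=0$ and $n_1+n_2$ is proportional to $d$, then $\la n_1,n_2\ra=\la n_1,n_1+n_2\ra=0$. Hence $p$ is a homomorphism to an abelian Lie algebra. It kills $\log h_\pm$ and fixes $\log h_0$, so $\log h_0=p(\log h)$.

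For (b), let $u=\sum u_dx^d$ be homogeneous of degree $k$. Modulo terms of degree $>k$ the element $\exp(u)$ is central. Multiplying $g$ by it therefore adds $u_d$ to $a(d)$ when $\delta(d)=k$, and changes nothing in lower degree. The claim follows by induction on $k$.
\end{proof}

\subsection{}
Put $\sigma(d)=(-1)^{\chi(d,d)}$. The \emph{attractor invariants} $\Omega(d)$ of $g$ are defined recursively by
\begin{equation}\label{cover}
a(d)=\sum_{k\mid d}\frac{\sigma(d/k)^{k+1}}{k^2}\,\Omega(d/k).
\end{equation}
By Lemma \ref{ad} they determine $g$. Taking $\Omega(e_i)=1$, and $\Omega(d)=0$ otherwise, gives the diagram whose only incoming walls are the hyperplanes $e_i^\perp$, acting by $z^m\mapsto z^m(1+x_i)^{m_i}$. This is the cluster scattering diagram \cite[Section 1]{ghkk}.

\section{The scattering diagram of a deletion}\label{serre}

Fix a deletion $Y$. In this section we construct $\DD_Y$ by restricting the Hall algebra scattering diagram of the path algebra $\C Q$.

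\subsection{}
Let $\M$ be the stack of finite-dimensional representations of $Q$. Rescaling all arrows gives an action of $\C^*$ on $S(d)$. It contracts $S(d)$ to the origin, by which we mean the point given by a direct sum of vertex simples.

\begin{lemma}
The objects of $\A_Y$ form an open substack $\M_Y\subset\M$.
\end{lemma}

\begin{proof}
The direct sum map $S(d')\times S(d-d')\to S(d)$ is $\C^*$-equivariant, and only the origin maps to the origin. It is therefore finite. So the image of $Y_{d'}\times S(d-d')$ is closed. In dimension vector $d$, the complement of $\M_Y$ is the preimage under semisimplification of the union of these finitely many closed sets.
\end{proof}

\subsection{}
Let $H(Q)$ be the motivic Hall algebra of $\rep(Q)$, and $H_\reg(Q)$ the subalgebra spanned by classes of varieties over $\M$, as in \cite[Section 5]{br}. We use the following results of \cite{br}, in the case of the zero potential.

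\begin{itemize}
\item[(i)] For each $\theta\in M_\R$, the stack of $\theta$-semistable representations defines an element $1_\sst(\theta)$ of the group $\hat G_\reg$ associated to the Poisson algebra $H_\reg(Q)$. One has $\Pi_0^\theta(1_\sst(0))=1_\sst(\theta)$ \cite[Theorems 5.3 and 6.5]{br}.
\item[(ii)] Taking Euler numbers defines a homomorphism of graded Poisson algebras $I\colon H_\reg(Q)\to\C[N^\oplus]$ \cite[Theorem 11.1]{br}.
\item[(iii)] If all $m_i$ are positive, then $1_\sst(\theta)$ sends $z^m$ to $z^m\cdot\sum_{\theta(d)=0}[F(d,m,\theta)\to\M]$ \cite[Lemma 9.4 and Theorem 10.2]{br}. The lemma holds for every $\theta$, so no genericity is needed.
\end{itemize}

Here a representation $E$ is $\theta$-semistable if $\theta(E)=0$ and $\theta(A)\leq0$ for all $A\subset E$. The variety $F(d,m,\theta)$ is the smooth model of \cite{er}. It parameterizes $\theta$-semistable representations $E$ of dimension vector $d$, together with $m_i$ vectors in each $E_i$, such that no proper subrepresentation $A$ with $\theta(A)=0$ contains all these vectors.

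\subsection{}
Define a graded linear map $r_Y\colon H(Q)\to H(Q)$ by
\[r_Y[X\to\M]=[X\times_\M\M_Y\to\M].\]
The middle term of a short exact sequence lies in $\A_Y$ precisely if both outer terms do. Hence $r_Y$ is an algebra homomorphism. It preserves $H_\reg(Q)$ because $\M_Y$ is open. Thus $I\circ r_Y$ is a homomorphism of graded Poisson algebras, and induces a homomorphism $\hat G_\reg\to\hat G$ commuting with the maps $\Pi^\theta_0$.

We define $\DD_Y$ to be the consistent scattering diagram corresponding to
\[g_Y=I\circ r_Y\,(1_\sst(0))\in\hat G.\]
Its wall-crossing automorphisms $\Pi_0^\theta(g_Y)=I\circ r_Y\,(1_\sst(\theta))$ are obtained by integrating the stacks of $\theta$-semistable objects of $\A_Y$. Applying $I\circ r_Y$ to (iii) gives
\begin{equation}\label{act}
\Pi_0^\theta(g_Y)(z^m)=z^m\cdot\sum_{\theta(d)=0}e\big(F(d,m,\theta)\times_\M\M_Y\big)\cdot x^d
\end{equation}
whenever all $m_i$ are positive.

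\section{Functional equations}\label{func}

We now express \eqref{act} in terms of Euler numbers of moduli spaces of stable objects. For the whole category $\rep(Q)$ this was done by Reineke \cite{r2}, and we follow his method.

\subsection{}\label{facts}
For a quiver $\Gamma$, possibly with loops, let $\Hilb(\Gamma,k,l)$ be the variety of quotients of dimension vector $k$ of the projective representation $\bigoplus_a P_a^{\oplus l_a}$. We need two facts from \cite{er}; see also \cite{r2}.

First, $\Hilb(\Gamma,k,l)$ has a cell decomposition indexed by forests. Counting these gives
\begin{equation}\label{forest}
\sum_k e\big(\Hilb(\Gamma,k,l)\big)\, y^k=\prod_a H_a^{l_a},\qquad\text{where }H_a=1+y_a\prod_{a\to b}H_b.
\end{equation}
The locus of nilpotent quotients has the same Euler number, since the action of $\C^*$ rescaling the arrows has no fixed points on its complement.

Second, consider the map from $F(d,m,\theta)$ to the coarse moduli space of $\theta$-semistable representations. Its fibre over a polystable representation $\bigoplus_a U_a^{\oplus k_a}$, where the $U_a$ are distinct stable representations of dimension vectors $d_a$, is the nilpotent locus in $\Hilb(\Gamma,k,l)$. Here $\Gamma$ has one vertex for each $a$, there are $\delta_{ab}-\chi(d_a,d_b)$ arrows from $a$ to $b$, and $l_a=m(d_a)$.

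\subsection{}
Let $M_Y(d,\theta)$ be the moduli space of $\theta$-stable objects of $\A_Y$ of dimension vector $d$. It is open in King's smooth moduli space \cite{king}. In bounded total dimension a real weight can be replaced by an integral one, so this makes sense for all $\theta\in M_\R$. Put
\[s(d,\theta)=e(M_Y(d,\theta)).\]

\begin{prop}\label{fe}
Fix $\theta\in M_\R$, and let $\Lambda\subset N^+$ be the set of $d$ for which $M_Y(d,\theta)$ is non-empty. Define power series $(G_d)_{d\in\Lambda}$ with constant term $1$ by
\begin{equation}\label{G}
G_d=\Big(1-x^d\prod_{d'\in\Lambda}G_{d'}^{-\chi(d,d')\,s(d',\theta)}\Big)^{-1}.
\end{equation}
Then for all $m\in M$
\[\Pi_0^\theta(g_Y)(z^m)=z^m\cdot\prod_{d\in\Lambda}G_d^{\,m(d)\,s(d,\theta)}.\]
\end{prop}

\begin{proof}
Both sides are multiplicative in $m$, so we can assume that all $m_i$ are positive. We work modulo terms of large degree, so that $\Lambda$ can be taken to be finite. There are no nonzero maps between distinct stable objects, so $\chi(d,d')\leq0$ for distinct $d,d'\in\Lambda$. Call $d\in\Lambda$ rigid if $\chi(d,d)=1$. Then $M_Y(d,\theta)$ is a point. For all other $d\in\Lambda$ we have $\chi(d,d)\leq0$.

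A polystable representation $\bigoplus_aU_a^{\oplus k_a}$ lies in $\A_Y$ precisely if each $U_a$ does. Its type is the multiset $\xi$ of pairs $(d_a,k_a)$. Let $r_d(\xi)$ be the number of indices $a$ with $d_a=d$, and let $\Aut(\xi)$ be the group of permutations of the indices preserving the pairs.

The set of polystable objects of $\A_Y$ of type $\xi$ is the image of the variety of tuples of distinct objects $(U_a)$, under a map whose fibres all have $|\Aut(\xi)|$ points. Writing $s_d=s(d,\theta)$, its Euler number is therefore
\[c_\xi(s)=\frac1{|\Aut(\xi)|}\prod_{d\in\Lambda}s_d(s_d-1)\cdots(s_d-r_d(\xi)+1).\]
By Section \ref{facts}, the fibre of the smooth model over such an object has an Euler number $h(\xi)$ which depends only on $\xi$ and $m$. So the sum in \eqref{act} equals
\begin{equation}\label{types}
\sum_\xi c_\xi(s)\cdot h(\xi)\cdot x^{\sum_a k_ad_a},
\end{equation}
where $\xi$ runs over all types in which each rigid vector occurs at most once.

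Keep $s_d=1$ for rigid $d$, and regard the other $s_d$ as variables. The coefficients of \eqref{types} and of $\prod_d G_d^{\,m(d)s_d}$ are polynomials in these variables. It is therefore enough to compare them when all $s_d$ are non-negative integers.

In that case form a quiver $\Gamma$ having, for each $d\in\Lambda$, exactly $s_d$ vertices $a$ with label $d_a=d$. Give it $\delta_{ab}-\chi(d_a,d_b)$ arrows from $a$ to $b$. These numbers are non-negative by the first paragraph. Now $c_\xi(s)$ is the number of dimension vectors of $\Gamma$ of type $\xi$. So \eqref{types} is the series \eqref{forest} with $l_a=m(d_a)$ and $y_a=x^{d_a}$. Dividing the equation for $H_a$ by $H_a$ gives
\[H_a^{-1}=1-x^{d_a}\prod_bH_b^{-\chi(d_a,d_b)}.\]
This system has a unique solution, so $H_a=G_{d_a}$, and the result follows.
\end{proof}

\subsection{}
We can now prove Theorem \ref{eqn}. Take $\theta=0$, so that stable means simple, and $\Pi_0^\theta(g_Y)=g_Y$. For $d\in\Sigma$, the group $\C^*$ acts without fixed points on the locus of simple representations in $S(d)$, which therefore has Euler number zero. Hence $s(d,0)=-\nu(d)$, whereas $s(e_i,0)=1$.

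Proposition \ref{fe} gives $F_j=\prod_dG_d^{\,d_js(d,0)}$. The product appearing in \eqref{G} is thus $\prod_jF_j^{-\chi(d,e_j)}$, and we obtain
\[F_i=\Big(1-x_iF_i^{-1}\prod_{i\to j}F_j\Big)^{-1}\cdot\prod_{d\in\Sigma}\Big(1-x^d\prod_jF_j^{-\chi(d,e_j)}\Big)^{d_i\nu(d)}.\]
Clearing the first factor gives the stated equation. It determines the $F_i$ degree by degree, so $g_Y$ depends only on the numbers $\nu(d)$. Conversely, the coefficient of $x^d$ in $F_i$ is $-d_i\nu(d)$ plus an expression in the $\nu(d')$ with $\delta(d')<\delta(d)$. So $g_Y$ determines these numbers.\qed

\subsection{}\label{ray}
Fix a primitive vector $d_0\in N^+$, an integer $\ell\geq1$, and a weight $\theta$ adapted to $\ell d_0$. Put
\[t=x^{d_0},\qquad r=-\chi(d_0,d_0),\qquad s_j=s(jd_0,\theta),\]
and work modulo terms of degree $>\ell\,\delta(d_0)$. By Lemma \ref{ad}, the element $\Pi_0^\theta(g_Y)$ multiplies $z^m$ by $f^{m(d_0)}$, where $f=\exp\big(\sum_j j\,a(jd_0)\,t^j\big)$. Proposition \ref{fe} and the definition \eqref{cover} give two expressions for this series:
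\begin{equation}\label{two}
f=\prod_{j}\big(1-(tf^r)^j\big)^{-js_j}=\prod_j\big(1-((-1)^rt)^j\big)^{-j\,(-1)^{rj}\,\Omega(jd_0)}.
\end{equation}

\begin{lemma}\label{tri}
For $j\leq\ell$ the attractor invariants of $\DD_Y$ have the following properties.
\begin{itemize}
\item[(a)] The difference $\Omega(jd_0)-s_j$ depends only on $r$ and $s_1,\dots,s_{j-1}$. It vanishes if $r=0$, or if $s_1=\dots=s_{j-1}=0$.
\item[(b)] $\Omega(jd_0)$ is an integer.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows by comparing coefficients in \eqref{two}. Part (b) is Reineke's integrality theorem \cite[Section 4]{r2}: if $f=\prod_j(1-(tf^r)^j)^{-js_j}$ with $r$ and all $s_j$ integers, then $f=\prod_j(1-((-1)^rt)^j)^{-jb_j}$ with all $b_j$ integers.
\end{proof}

\section{Simple representations}

This section contains the two geometric facts on which the construction rests. Stable objects at an adapted weight occur only in dimension vectors where there are simple representations, and in those dimension vectors there is enough to delete.

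\subsection{}\label{lp}
We use the theorem of Le Bruyn and Procesi \cite{lp}. A vector $d\in N^+$ lies in $\Sigma$ precisely if
\begin{itemize}
\item[(i)] $\chi(e_i,d)\leq0$ and $\chi(d,e_i)\leq0$ for all vertices $i$;
\item[(ii)] the full subquiver on the support of $d$ is strongly connected;
\item[(iii)] if this subquiver is an oriented cycle, then all nonzero entries of $d$ equal $1$.
\end{itemize}
In this case $S(d)$ is irreducible of dimension $1-\chi(d,d)$, and the simple representations form a dense open subset.

It follows that $\Sigma$ meets a given ray of $N^+$ in the empty set, in a single cyclic vector, or in all lattice points of the ray.

\subsection{}
Strong connectedness is known to be necessary for the existence of stable objects in the attractor chamber; compare \cite{dp}. We need the following sharper statement.

\begin{lemma}\label{vanish}
Suppose $\theta$ is adapted to $d$, and that $Q$ has a $\theta$-stable representation $E$ of dimension vector $d$. Then either $d=e_i$ for some vertex $i$, or $d\in\Sigma$.
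\end{lemma}

\begin{proof}
Assume that $E$ is not a vertex simple. It has only scalar endomorphisms. Since $\theta$ is adapted, it is also $\theta_d$-semistable. We check the conditions of Section \ref{lp}, using $\theta_d(e_i)=\chi(e_i,d)-\chi(d,e_i)$.

Suppose $\chi(e_i,d)>0$. Then $S_i$ is a subobject of $E$, so $\theta_d(e_i)\leq0$, and hence $\chi(d,e_i)>0$. Thus $S_i$ is also a quotient of $E$. The composite $E\to S_i\to E$ is then a non-scalar endomorphism, which is impossible. The dual argument excludes $\chi(d,e_i)>0$. This proves (i).

The support of $E$ is connected. If it is not strongly connected, it splits into two non-empty sets $V_1$ and $V_2$, with at least one arrow from $V_2$ to $V_1$ and none from $V_1$ to $V_2$. The restriction $A$ of $E$ to $V_1$ is a subrepresentation, and
\[\theta_d(A)=\sum_{V_2\ni j\to i\in V_1}d_id_j>0.\]
This contradicts semistability and proves (ii).

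Suppose finally that the support is an oriented cycle of length $p$. By (i), all nonzero entries of $d$ equal some number $k$. Going once round the cycle defines an endomorphism of $E$, hence a scalar. If this scalar is nonzero then $E$ is a direct sum of $k$ isomorphic representations, so $k=1$. If it is zero then $E$ is nilpotent and indecomposable, hence uniserial. Its length $kp$ is at most $p$, since paths of length $p$ act as zero. Again $k=1$.
\end{proof}

\subsection{}
We treat the cyclic vectors separately.

\begin{lemma}\label{cyc}
Suppose $d\in\Sigma$ is cyclic and $\theta$ is adapted to $d$. Then $Y_d$ can be any finite subset of $\C^*\subset S(d)=\mathbb A^1$, and $s(d,\theta)=1-e(Y_d)$.
\end{lemma}

\begin{proof}
The product of the arrows identifies $S(d)$ with $\mathbb A^1$, and the simple representations with $\C^*$. This gives the first claim. A non-simple indecomposable representation of dimension vector $d$ has exactly one zero arrow, and lies in $\A_Y$.

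The partial sums of $\theta$ around the cycle are distinct, because $\theta$ is adapted. So there is exactly one place to cut the cycle such that every proper terminal segment has negative weight. Hence exactly one non-simple representation is stable, and $s(d,\theta)=e(\C^*\setminus Y_d)+1$.
\end{proof}

\begin{lemma}\label{any}
Suppose $d\in\Sigma$ is not cyclic. Then every integer is the Euler number of a closed subset of $S(d)$ consisting of simple representations.
\end{lemma}

\begin{proof}
We first show that $\dim S(d)\geq2$. Condition (i) of Section \ref{lp} gives $\chi(d,d)\leq0$. If equality holds, then
\[d_i=\sum_{j\to i}d_j=\sum_{i\to j}d_j\]
for all $i$ in the support of $d$. A vertex of the support with $d_i$ minimal then has exactly one incoming and one outgoing arrow in the support, and its two neighbours are again minimal. By connectedness $d$ is cyclic, contrary to assumption.

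Let $Z\subset S(d)$ be the closed set of non-simple representations. It contains the origin. Choose a nonzero regular function $h$ vanishing on $Z$, and a regular function $h'$ algebraically independent of $h$. The map
\[\varphi=(h,hh')\colon S(d)\to\mathbb A^2\]
is dominant and sends $Z$ to $0$. Choose a closed irreducible surface $T\subset S(d)$ on which $\varphi$ is dominant. There is a dense open set $U\subset\mathbb A^2$ over which the fibres of $\varphi|_T$ have a constant number $q\geq1$ of points. There is also an integer $c$ such that $e(T\cap\varphi^{-1}(L))=c$ for a general line $L\subset\mathbb A^2$.

Take $k$ general lines. They avoid $0$, and meet pairwise in distinct points of $U$. The preimage of their union in $T$ is closed in $S(d)$, is disjoint from $Z$, and has Euler number
\[kc-q\binom k2.\]
This tends to $-\infty$ as $k$ grows. Adding finitely many further simple representations gives any larger integer.
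\end{proof}

\section{The classification}

In this section we prove Theorem \ref{class}, and hence Theorem \ref{main}. We then deduce Corollary \ref{dt}.

\subsection{}\label{nec}
We first show that the invariants of $\DD_Y$ satisfy conditions (a)--(c) of Theorem \ref{class}. Take a primitive vector $d_0$, and use the notation of Section \ref{ray}, with $\ell$ arbitrary. By Section \ref{lp} there are four cases.

If $d_0=e_i$ then $r=-1$ and $s_1=1$, and the other $s_j$ vanish. So $f=1+t$, which means that $\Omega(e_i)=1$ and $\Omega(je_i)=0$ for $j>1$.

If $d_0$ is not of the form $e_i$, and no multiple of $d_0$ lies in $\Sigma$, then all $s_j$ vanish by Lemma \ref{vanish}. So all $\Omega(jd_0)$ vanish.

If $d_0$ is cyclic then $r=0$, so $\Omega(jd_0)=s_j$ by Lemma \ref{tri}(a). Lemmas \ref{vanish} and \ref{cyc} give $\Omega(jd_0)=0$ for $j>1$, and
\begin{equation}\label{cycom}
\Omega(d_0)=1-e(Y_{d_0})\leq1.
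\end{equation}

In the remaining case all multiples of $d_0$ lie in $\Sigma$, and their invariants are integers by Lemma \ref{tri}(b).

\subsection{}\label{suff}
Conversely, let $\Omega$ be a function satisfying (a)--(c). Write $\Omega_Y$ for the attractor invariants of $\DD_Y$. By Section \ref{nec}, the functions $\Omega_Y$ and $\Omega$ agree outside $\Sigma$ for every deletion $Y$. We choose the sets $Y_d$ by induction on $\delta(d)$, so that they agree on $\Sigma$ as well. Note that $\Omega_Y(d)$ depends only on $Y_d$ and on the sets $Y_{d'}$ with $\delta(d')<\delta(d)$.

If $d$ is cyclic, take $Y_d$ to consist of $1-\Omega(d)$ points and apply \eqref{cycom}.

Otherwise, let $w\in\Z$ be the value taken by $\Omega_Y(d)$ when $Y_d$ is empty and the earlier sets are as chosen. Let $\theta$ be adapted to $d$. Every simple representation of dimension vector $d$ is $\theta$-stable, and has no composition factor of smaller dimension. Replacing the empty set by $Y_d$ therefore removes exactly $Y_d$ from $M_Y(d,\theta)$, and changes nothing in lower degree. By Lemma \ref{tri}(a),
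\[\Omega_Y(d)=w-e(Y_d).\]
Lemma \ref{any} lets us choose $Y_d$ with $e(Y_d)=w-\Omega(d)$.

The resulting deletion satisfies $\Omega_Y=\Omega$. By Lemma \ref{ad}(b), this completes the proof of Theorem \ref{class}.\qed

\subsection{}
Let $W$ be a finite potential on $Q$. We recall the relevant results of Davison and Meinhardt \cite{dme}; see \cite{ab,mp} for their formulation in terms of scattering diagrams.

For a general $\theta\in d^\perp$ there is an integer $\operatorname{BPS}(d,\theta)$. It is zero if $Q$ has no $\theta$-stable representation of dimension vector $d$. Otherwise it is the Euler characteristic of the vanishing cycles of $\operatorname{Tr}W$, with coefficients in the intersection complex of the moduli space of $\theta$-semistable representations of $Q$. These integers satisfy the wall-crossing formula. With our sign conventions, this says that the numbers
\[J(d,\theta)=-\sigma(d)\sum_{k\mid d}\frac{\operatorname{BPS}(d/k,\theta)}{k^2}\]
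are the wall coefficients of a consistent scattering diagram. This is the Donaldson--Thomas scattering diagram of $(Q,W)$.

Since $\sigma(d)=\sigma(d/k)^k$, comparison with \eqref{cover} shows that its attractor invariants are
\[\Omega(d)=-\sigma(d)\cdot\operatorname{BPS}(d,\theta),\qquad\theta\text{ adapted to }d.\]
They are integers, and $\Omega(e_i)=1$. Condition (c) holds by Lemma \ref{vanish}. If $d$ is cyclic, the moduli space is $\mathbb A^1$ and $\operatorname{Tr}W$ is a polynomial on it. Then $\Omega(d)=1$ if this polynomial is zero, and $\Omega(d)=1-k$ if it has degree $k\geq1$. So Theorem \ref{class} applies, and proves Corollary \ref{dt}.\qed

\subsection{}
The use of Euler numbers is essential. When $Q$ is an oriented cycle and $d=(1,\dots,1)$, Lemma \ref{cyc} shows that $M_Y(d,\theta)$ is a non-empty curve for every deletion. Its motive is therefore nonzero, and the motivic version of Theorem \ref{main} fails.

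\section{Theta functions}

In this section we prove Theorem \ref{theta}. The idea is to read off a theta function from those walls of the scattering diagram of $Q^m$ which have dimension one at the vertex $\star$. For the related interpretation of broken lines by tropical disks, see \cite{cps,cm}. A general point of $M_\R$ will mean one lying on no rational hyperplane.

\subsection{}
Fix a deletion $Y$ and an element $m\in M$. We recall the definition of the theta function from \cite[Section 3]{ghkk}, taking principal coefficients and projecting to $M_\R$.

A broken line ending at $\theta$ is a piecewise linear path $(-\infty,0]\to M_\R$ with endpoint $\theta$. Each of its finitely many segments carries a monomial $c\,z^mx^d$, and has velocity $-(m+\theta_d)$. The first monomial is $z^m$. The path bends only where it crosses a wall transversally, at a general point of that wall. The new monomial is then a term of higher degree in the image of the old one under the path-ordered product for this crossing.

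The theta function $\vartheta^m(\theta)$ is the sum of the final monomials of all broken lines ending at $\theta$. It lies in the $\hat G$-module
\[V=z^m\cdot\C[[N^\oplus]].\]

\begin{lemma}\label{char}
The theta function is the unique family of elements $v(\theta)\in V$, indexed by the general points of $M_\R$, such that
\begin{itemize}
\item[(a)] $v(\theta_2)=\Phi(\theta_1,\theta_2)\big(v(\theta_1)\big)$ for all $\theta_1,\theta_2$;
\item[(b)] the coefficient of $z^m$ in $v(\theta)$ is $1$;
\item[(c)] for $d\neq0$, the coefficient of $z^mx^d$ in $v(\theta)$ vanishes when $\theta$ is sufficiently close to $m+\theta_d$.
\end{itemize}
\end{lemma}

\begin{proof}
For theta functions, property (a) is the result of Carl, Pumperla and Siebert \cite{cps}, \cite[Theorem 3.5]{ghkk}, and (b) is clear.

For (c), consider a broken line with final monomial $c\,z^mx^d$, where $d\neq0$, and put $u=m+\theta_d$. The last bend lies on a hyperplane $n^\perp$ with $n\in N^+$ and $\delta(n)\leq\delta(d)$. Bending there changes the velocity by a multiple of $\theta_n$, and $\theta_n(n)=0$. So transversality gives $u(n)\neq0$. The path then moves with velocity $-u$, so $\theta(n)$ and $u(n)$ have opposite signs. Since there are only finitely many possible $n$, this cannot happen for $\theta$ close to $u$.

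Suppose two families satisfy (a)--(c). By (a), the terms of lowest degree in their difference are independent of $\theta$. By (b) and (c), each of these terms vanishes for some $\theta$. So the families coincide.
\end{proof}

\subsection{}
The quiver $Q^m$ is 2-acyclic, and its skew-symmetric form satisfies $\la n,e_\star\ra=m(n)$ for $n\in N$. Define a function $\Omega^\star$ on its dimension vectors by
\[\Omega^\star(d,0)=\Omega_Y(d),\qquad\Omega^\star(0,1)=1,\]
and by $\Omega^\star=0$ in all other cases. This function satisfies the conditions of Theorem \ref{class}, so it comes from a deletion $Y^\star$ of $Q^m$. In dimension vectors $(d,0)$ the construction of Section \ref{suff} involves only representations of $Q$. We can therefore take $Y^\star_{(d,0)}=Y_d$.

Consider the quotient of the completed Lie algebra of $Q^m$ by the ideal spanned by the $x^{(d,k)}$ with $k\geq2$. Sending $x^{(d,1)}$ to $z^mx^d$ identifies it with the semi-direct product $\hat\g\ltimes V$, in which $V$ is an abelian ideal. Let $\gamma$ be the image of $g_{Y^\star}$ in the corresponding group. Its image in $\hat G$ is $g_Y$.

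For general $\theta\in M_\R$ we have $\Pi_0^\theta(g_Y)=1$. So there is a unique element $v(\theta)\in V$ such that
\begin{equation}\label{v}
\gamma=\Pi_+^\theta(g_Y)\cdot\exp v(\theta)\cdot\Pi_-^\theta(g_Y).
\end{equation}

\begin{lemma}\label{coeff}
Let $J^\star$ denote the wall coefficients of $\DD_{Y^\star}$. The coefficient of $z^mx^d$ in $v(\theta)$ is
\[J^\star(d^\star,\theta^\star)=e\big(F_{Y^\star}(d,m,\theta)\big).\]
\end{lemma}

\begin{proof}
Split $v(\theta)=v_++v_0+v_-$ according to the sign of $\theta^\star$ on the exponents. Since $V$ is abelian, \eqref{v} becomes
\[\gamma=\big(\Pi_+^\theta(g_Y)\exp v_+\big)\cdot\exp v_0\cdot\big(\exp v_-\,\Pi_-^\theta(g_Y)\big).\]
This is the factorization of $\gamma$ with respect to $\theta^\star$. So the coefficient in question is $J^\star(d^\star,\theta^\star)$.

Since $\theta$ is general, the only dimension vectors annihilated by $\theta^\star$ are the multiples of the primitive vector $d^\star$. Comparing coefficients of $x^{d^\star}$ in Proposition \ref{fe}, applied to $Y^\star$, gives $J^\star(d^\star,\theta^\star)=s(d^\star,\theta^\star)$. This is the required Euler number.
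\end{proof}

\subsection{}
It remains to check that the family $v(\theta)$ has the three properties of Lemma \ref{char}. Comparing \eqref{v} at two points and using \eqref{path} gives
\[\exp v(\theta_2)=\Phi(\theta_1,\theta_2)\cdot\exp v(\theta_1)\cdot\Phi(\theta_1,\theta_2)^{-1},\]
which is (a). The space $F_{Y^\star}(0,m,\theta)$ is a point, which gives (b).

For (c), note that the restriction of the weight $\la-,d^\star\ra$ to $N$ is $m+\theta_d$. If $\theta$ is general and close to $m+\theta_d$, the weight $\theta^\star$ is therefore adapted to $d^\star$. Since $d^\star$ is primitive, Lemma \ref{ad}(a) and \eqref{cover} give
\[J^\star(d^\star,\theta^\star)=\Omega^\star(d^\star)=0\qquad\text{for }d\neq0.\]
Hence $v(\theta)=\vartheta^m(\theta)$, and Theorem \ref{theta} follows from Lemma \ref{coeff}.\qed

\begin{thebibliography}{99}

\bibitem{ab} H. Arg\"uz and P. Bousseau, Quivers and curves in higher dimension, arXiv:2308.07270.

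\bibitem{br} T. Bridgeland, Scattering diagrams, Hall algebras and stability conditions, Algebr. Geom. 4 (2017); arXiv:1603.00416, with erratum of May 2020.

\bibitem{cps} M. Carl, M. Pumperla and B. Siebert, A tropical view on Landau--Ginzburg models, preprint, 2010.

\bibitem{cmq} Q. Chen, T. Mandel and F. Qin, Stability scattering diagrams and quiver coverings, arXiv:2306.04104.

\bibitem{cheung} M.-W. Cheung, Theta functions and quiver Grassmannians, arXiv:1906.12299.

\bibitem{cm} M.-W. Cheung and T. Mandel, Donaldson--Thomas invariants from tropical disks, arXiv:1902.05393.

\bibitem{dma} B. Davison and T. Mandel, Strong positivity for quantum theta bases of quantum cluster algebras, Invent. Math. 226 (2021).

\bibitem{dme} B. Davison and S. Meinhardt, Cohomological Donaldson--Thomas theory of a quiver with potential, and quantum enveloping algebras, Invent. Math. 221 (2020).

\bibitem{dp} P. Descombes and B. Pioline, On the existence of scaling multi-centered black holes, arXiv:2110.06652.

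\bibitem{er} J. Engel and M. Reineke, Smooth models of quiver moduli, Math. Z. 262 (2009).

\bibitem{ghkk} M. Gross, P. Hacking, S. Keel and M. Kontsevich, Canonical bases for cluster algebras, J. Amer. Math. Soc. 31 (2018).

\bibitem{king} A. King, Moduli of representations of finite-dimensional algebras, Quart. J. Math. 45 (1994).

\bibitem{ks} M. Kontsevich and Y. Soibelman, Wall-crossing structures in Donaldson--Thomas invariants, integrable systems and mirror symmetry, arXiv:1303.3253.

\bibitem{lp} L. Le Bruyn and C. Procesi, Semisimple representations of quivers, Trans. Amer. Math. Soc. 317 (1990).

\bibitem{mou} L. Mou, Scattering diagrams of quivers with potentials and mutations, arXiv:1910.13714.

\bibitem{mp} S. Mozgovoy and B. Pioline, Attractor invariants, brane tilings and crystals, arXiv:2012.14358.

\bibitem{qin} F. Qin, Bases for upper cluster algebras and tropical points, arXiv:1902.09507.

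\bibitem{r1} M. Reineke, Poisson automorphisms and quiver moduli, J. Inst. Math. Jussieu 9 (2010).

\bibitem{r2} M. Reineke, Cohomology of quiver moduli, functional equations, and integrality of Donaldson--Thomas type invariants, Compos. Math. 147 (2011).

\end{thebibliography}

\end{document}
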